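\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tr}{\mathcal{T}^{+}}
\newcommand{\trp}{\mathrm{tr}^{+}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\St}{\mathrm{star}}

\title{Counting Triangulations of Planar Point Sets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sharir and Sheffer
that $n$ points in the plane have at most $30^n$ triangulations. The proof
yields $28^n$. We delete a vertex from a triangulation and fill the hole by
sorting its neighbors by their distance from a single point. The ways of
undoing this step are the subtrees of a rooted tree, and their total charge
is bounded by removing one leaf at a time. Unlike the recent proof of
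Gabrielsson, Sheffer, and Sober\'on, the argument needs no constrained
Delaunay triangulations, no estimate for the mean size of a subtree, and no
tables of small trees.
\end{abstract}

\section{Introduction}

A straight-line graph on a finite set $S$ of points in the plane is
\emph{crossing-free} if no two of its edges cross and no edge has a point of
$S$ in its interior. It is a \emph{triangulation} of $S$ if, in addition, no
further edge can be added to it. We write $\overline{tr}(n)$ for the largest
number of triangulations of a set of $n$ points.

\paragraph{Previous work.}
The first exponential upper bound on $\overline{tr}(n)$, with base $10^{13}$,
is due to Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS}. After
several improvements, Santos and Seidel \cite{SaSe} reached $59^n$ by deleting
and reinserting vertices of small degree. Sharir and Welzl \cite{SW} turned
this into a charging scheme and obtained $43^n$. In their scheme a vertex of
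degree $i$ has charge $7-i$, which is divided equally among all the
triangulations of the hole left by deleting the vertex. Sharir and Sheffer
\cite{SS} obtained $30^n$ from the same scheme, by a long geometric case
analysis. In the other direction, Rutschmann and Wettstein \cite{RW} showed
that $\overline{tr}(n)=\Omega(9.08^n)$.

The work closest to ours is that of Gabrielsson, Sheffer, and Sober\'on
\cite{GSS}, whose proof is much shorter than the one in \cite{SS}. They send
the whole charge to a single triangulation of the hole, the constrained
Delaunay triangulation. To recover $30^n$ they use three ingredients:
\begin{enumerate}
\item[(a)] the uniqueness and the local characterization of constrained
Delaunay triangulations;
\item[(b)] an inductive lemma stating that a random subtree containing the
root of a tree has, on average, at least half of the edges (see also
Jamison \cite{Ja});
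\item[(c)] two tables, computed from a nonlinear recurrence and a further
maximization, which bound the number of subtrees for trees with up to eight
edges.
\end{enumerate}
By examining three exceptional trees they then reach the base
$300/11\approx 27.27$, the best one that we know of. They also remark that
their rule gives the base $28$ with the original charge $7-i$.

\paragraph{Related problems.}
Every crossing-free graph extends to a triangulation, so a bound on
$\overline{tr}(n)$ leads to bounds on the numbers of crossing-free graphs,
spanning cycles, spanning trees, and forests; see \cite{SS,GSS}. These
deductions use only the value of the bound. Hence the ones in \cite{SS} also
follow from the theorem below.

\paragraph{Our results.}
We give a simpler proof of the Sharir--Sheffer bound, in the following form.

\begin{theorem}\label{th:main}
Every set of $n$ points in the plane has at most $28^n$ triangulations.
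In particular, $\overline{tr}(n)<30^n$ for all $n\ge 1$.
\end{theorem}

We take the charge $7-i$ and the idea of a flip-tree from \cite{SW}, and the
idea of filling each hole in only one way from \cite{GSS}. Our contribution
is to dispense with (a), (b), and (c). In Section~\ref{sec:scheme} we replace
(a) by a sorting rule. In Section~\ref{sec:analysis} we replace both (b) and
(c) by one cancellation argument, which produces the constant as $20+4+4$.

\section{Degrees and Charges}\label{sec:degrees}

This section recalls the reduction of \cite{SW}, in the form that we need.

\paragraph{Assumptions and notations.}
Let $S$ be a set of $n$ points. Choose a triangle with $S$ in its interior,
and let $S^+$ consist of $S$ and the three corners. The same triangle is used
for all subsets of $S$. Let $\Tr(S)$ be the set of triangulations of $S^+$,
and put $\trp(S)=|\Tr(S)|$. By a \emph{face} we always mean a bounded face.

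After a small perturbation, we may assume that $S^+$ is \emph{generic}: no
three points are collinear, and for every circle through three of the points,
the distances of the other points from its center differ from each other and
from the radius. It suffices to bound $\trp(S)$ for generic sets. Indeed, by
maximality, any two distinct triangulations of the original set contain a
pair of properly crossing edges, one from each. A small perturbation keeps
these crossings and keeps each of the graphs crossing-free, so the graphs
extend to distinct triangulations of the perturbed set $S^+$.

\paragraph{Degrees in triangulations.}
By Euler's formula, every $T\in\Tr(S)$ has $3n+3$ edges. Each corner has
degree at least $2$, so the degrees of the points of $S$ add up to at most
$6n$. That is,
\begin{equation}\label{eq:euler}
\sum_{p\in S}\bigl(7-\deg_T(p)\bigr)\ \ge\ n .
\end{equation}
For each $p\in S$ we will define a map
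$\del_p\colon\Tr(S)\to\Tr(S\setminus\{p\})$. Each $T$ sends the amount
$7-\deg_T(p)$, which may be negative, to $\del_p(T)$. Thus a triangulation
$D\in\Tr(S\setminus\{p\})$ receives the \emph{charge}
\[
\ch(p,D)=\sum_{T:\ \del_p(T)=D}\bigl(7-\deg_T(p)\bigr).
\]

\begin{lemma}\label{le:reduction}
If $\ch(p,D)\le 28$ for all $S$, $p$, and $D$, then $\trp(S)\le 28^{|S|}$
for all $S$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:euler} over all $T\in\Tr(S)$ gives
\begin{equation}\label{eq:rec}
n\cdot\trp(S)\ \le\ \sum_{p\in S}\sum_{D}\ch(p,D)
\ \le\ 28\sum_{p\in S}\trp(S\setminus\{p\}).
\end{equation}
Since $\trp(\emptyset)=1$, the claim follows by induction on $n$.
\end{proof}

\section{The Charging Scheme}\label{sec:scheme}

Fix $p\in S$. In this section we define $\del_p$ and describe the
triangulations that it sends to a given $D$.

\paragraph{Stars.}
Let $Q\subseteq S^+\setminus\{p\}$ have $p$ in the interior of its convex
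hull. Joining the points of $Q$ in their angular order around $p$ gives a
simple polygon $\St(Q)$. It is the union of the triangles $pab$ over its
sides $ab$, and it lies in the convex hull of $Q$. We use two facts.
\begin{enumerate}
\item[(S1)] \emph{Let $z\in S^+\setminus\{p\}$. If the segment $pz$ crosses a
side $ab$ of $\St(Q)$, then $z\notin Q$, and $\St(Q\cup\{z\})$ is obtained by
gluing the triangle $abz$ to $\St(Q)$ along $ab$.}

Indeed, $z$ lies strictly between $a$ and $b$ in the angular order, so the
only change is that the triangle $pab$ grows into the convex quadrilateral
$pazb$.

\item[(S2)] \emph{Exactly one triangle with vertices in $Q$ contains $p$ and
has all other points of $Q$ outside its circumcircle.}

This is the face containing $p$ in the ordinary Delaunay triangulation of
$Q$. The standard proof \cite{ES} lifts $Q$ by
$(x,y)\mapsto(x,y,x^2+y^2)$. A point is outside the circle through three
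others exactly when its lift is above the plane through their lifts. So the
triangles with empty circumcircles are the projections of the lower facets of
the convex hull of the lifted set, and these tile the convex hull of $Q$.
\end{enumerate}

\paragraph{Deleting a vertex.}
Let $T\in\Tr(S)$, and let $Q$ be the set of neighbors of $p$ in $T$. Removing
$p$ and its edges leaves the \emph{hole} $\St(Q)$. Let $\Delta$ be the
triangle given by (S2), and let $o$ be its circumcenter. We fill the hole as
follows:\footnote{Sorting by the distance from the circumcenter of an initial
triangle also appears in Sinclair's algorithm for triangulating a point set
\cite{Si}. Filling a hole one triangle at a time, in an order of priority, is
used by Devillers \cite{De} to update Delaunay triangulations.}
\begin{center}
\emph{start with the vertices of $\Delta$, and add the other points of $Q$\\
in order of increasing distance from $o$.}
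\end{center}
Each new point $z$ is farther from $o$ than all the earlier ones. It is
therefore outside their convex hull, and so outside their star. Hence $pz$
crosses a side of that star, and by (S1) the star grows by one triangle. At
the end, the hole is triangulated by $\Delta$ and $\deg_T(p)-3$ further
triangles. Together with the faces of $T$ outside the hole, they form the
triangulation $\del_p(T)$.

\paragraph{Flip-trees.}
Now fix $D\in\Tr(S\setminus\{p\})$. Let $\Delta$ be the face of $D$ that
contains $p$, and let $o$ be its circumcenter. The \emph{apex} of any other
face is its vertex farthest from $o$, and its \emph{base} is the opposite
side. If the segment from $p$ to the apex crosses the base, then the face on
the other side of the base is called the \emph{parent} of this face.

The faces from which $\Delta$ is reached by repeatedly passing to the parent
form a tree $R$ with root $\Delta$. (It is a pruned version of the flip-tree
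of \cite{SW}.) Since $\Delta$ has three sides, the root has at most three
children. Moreover,
\begin{equation}\label{eq:heap}
\text{the apex of a child is farther from $o$ than every vertex of its parent.}
\end{equation}
To see this, it suffices to check that their common side contains a vertex of
the parent at maximum distance from $o$. If the parent is $\Delta$, all of
its vertices are at the same distance. Otherwise, $p$ and the parent are on
the same side of the line through the common side, but on opposite sides of
the line through the parent's base. So the common side is not that base, and
it contains the parent's apex.

From now on, a \emph{subtree} of a rooted tree always contains the root.

\begin{lemma}\label{le:bijection}
The triangulations $T$ with $\del_p(T)=D$ are in bijection with the subtrees
of $R$. If $T$ corresponds to a subtree with $j$ edges, then $\deg_T(p)=j+3$.
\end{lemma}

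\begin{proof}
Suppose that $\del_p(T)=D$. The first triangle placed in the hole is a face
of $D$ containing $p$, so it is $\Delta$. Each later triangle $abz$, glued
along $ab$, has apex $z$, and $pz$ crosses $ab$. Its parent is thus an
earlier triangle. Hence the faces that fill the hole form a subtree of $R$
with $\deg_T(p)-3$ edges. This subtree determines the hole, and so it
determines $T$.

Conversely, let $U$ be a subtree of $R$. Start with $\Delta$, and add the
other faces of $U$ in order of the distance of their apexes from $o$. By
\eqref{eq:heap}, parents come before their children. We claim that the faces
added so far always tile the star of their vertices. Indeed, the base of the
next face lies between its parent, which has been added, and the face itself,
which has not. So this base is a side of the current star. It is crossed by
the segment from $p$ to the apex, and (S1) shows that the apex is a new
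vertex and that the claim persists.

Remove from $D$ the diagonals of the final star, and join $p$ to all its
vertices. This gives a triangulation $T\in\Tr(S)$, in which the neighbors of
$p$ are the vertices of $\Delta$ and the apexes of the other faces of $U$. By
\eqref{eq:heap}, all these apexes are outside the circumcircle of $\Delta$.
So, by the uniqueness in (S2), the deletion of $p$ from $T$ starts with
$\Delta$. It then adds the same points in the same order as above, and hence
glues the same triangles. Thus $\del_p(T)=D$, and the subtree of $T$ is $U$.
\end{proof}

\section{The Analysis}\label{sec:analysis}

Give a subtree with $j$ edges the \emph{weight} $7-(j+3)=4-j$, and let $w(R)$
be the total weight of the subtrees of $R$. By Lemma~\ref{le:bijection},
$\ch(p,D)=w(R)$, and no more geometry is needed. The negative terms that we
use come from the whole tree and from the tree minus a leaf. The same terms
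are used in the proof of the bound $43^n$ (see \cite[Lemma 4.3]{SS}), and a
related cancellation for a single added edge is \cite[Rule 3]{SS}.

\begin{lemma}\label{le:tree}
If the root of a tree $R$ has at most three children, then $w(R)\le 28$.
\end{lemma}

\begin{proof}
Let $m$ be the number of edges of $R$. If $m\le 3$, there are at most
$\binom{3}{j}$ subtrees with $j$ edges, so
\[
w(R)\le 4\cdot 1+3\cdot 3+2\cdot 3+1\cdot 1=20 .
\]
If $m\ge 4$, then $R$ has a leaf $z$ that is not a child of the root. We show
that $w(R)-w(R-z)$ is at most $4$, and that it is at most $0$ when $m\ge 6$.
Removing leaves until three edges remain then gives $w(R)\le 20+4+4$.

The difference $w(R)-w(R-z)$ is the total weight of the subtrees that contain
$z$. All of them contain the path $P$ from the root to $z$, which has at
least two edges. Let $x_1,\dots,x_r$ be the nodes outside $P$ whose parents
are on $P$, so that $r\le m-2$. A subtree of positive weight has at most
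three edges. If it contains $z$, it is therefore either $P$, of weight at
most $2$, or some $P+x_i$, of weight at most $1$. So the positive terms add
up to at most $2+r\le m$. The subtree $R$ itself has weight $4-m\le 0$, and
hence the difference is at most $4$.

Now let $m\ge 6$. For each $i$, choose a leaf $\ell_i$ that is $x_i$ or a
descendant of $x_i$. These leaves are distinct from each other and from $z$.
Each of the $r$ subtrees $R-\ell_i$ contains $z$ and has weight at most $-1$,
and $R$ has weight at most $-2$. Together they cancel the positive terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{le:bijection} and~\ref{le:tree} give $\ch(p,D)\le 28$ for all
$S$, $p$, and $D$. By Lemma~\ref{le:reduction}, $\trp(S)\le 28^n$ in the
generic case, which suffices by Section~\ref{sec:degrees}.
\end{proof}

\section{Conclusion}

The argument also recovers the statement on random triangulations that
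underlies \cite{SS}. Let $\hat v_3$ be the expected number of points of $S$
of degree $3$ in a uniformly random $T\in\Tr(S)$, where no three points of
$S^+$ are collinear (so that a small perturbation does not change $\Tr(S)$).
A point $p$ has degree $3$ in exactly $\trp(S\setminus\{p\})$ triangulations.
Thus \eqref{eq:rec} says that $\hat v_3\ge n/28$, whereas \cite{SS} gives
$\hat v_3>n/30$.

Lemma~\ref{le:tree} is tight. Equality holds for the five-edge tree in which
the root has three children and one of them has two. The smaller base
$300/11$ of \cite{GSS} comes from a different charge and a finer analysis,
and we do not reprove it here. The gap between these upper bounds and the
lower bound $\Omega(9.08^n)$ remains open.

\end{document}
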